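\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\newcommand{\ov}{\overline}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the overpartition theorems of Bringmann, Lovejoy, and Mahlburg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Lovejoy, and Mahlburg found two families of overpartitions with
Schur-type gap conditions. One is generated by an infinite product, and the
other by that product times the universal mock theta function $g_2$. We give a
short, self-contained proof of both results. Each entry of the gap matrix is a
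row term plus a column term, so deleting the smallest part splits off one factor
of the product. The function $g_2$ then comes from a telescoping sum. No
summation or transformation formula for basic hypergeometric series is assumed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background and motivation}

The purpose of this note is to simplify the proofs of the two main theorems of
Bringmann, Lovejoy, and Mahlburg \cite{BLM}. Both are modelled on a theorem of
Schur, which is therefore our starting point.

Fix integers $d\geq 3$ and $1\leq r<d/2$. All series below are formal power
series in $q$, and for $n\in\N\cup\{\infty\}$ we write
\[
(a_1,\dots,a_k;q)_n:=\prod_{j=0}^{n-1}(1-a_1q^j)\cdots(1-a_kq^j).
\]

\begin{theorem*}[Schur, \cite{Sch}]
Consider partitions into parts congruent to $0$ or $\pm r \pmod d$ in which
consecutive parts differ by at least $d$, and by more than $d$ when the larger
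is a multiple of $d$. Their generating function is $(-q^r,-q^{d-r};q^d)_\infty$.
\end{theorem*}

Bringmann and Mahlburg \cite{BM} showed that requiring every part to exceed $d$
multiplies this product by a specialization of the universal mock theta function
$g_3$. The theorems of \cite{BLM} form a parallel pair for Gordon and McIntosh's
function \cite{GM}
\[
g_2(x;q):=\sum_{k\geq0}\frac{(-q;q)_k\,q^{k(k+1)/2}}{(x,q/x;q)_{k+1}}.
\]

We know of two earlier proofs. In \cite{BLM}, a second-order $q$-difference
equation is derived, renormalized, and solved by a series. Both theorems then
follow from the ${}_3\phi_2$ transformation \cite[(III.10)]{GR}. Sang and Shi
\cite{SS} prove the first theorem by an insertion algorithm on $d$-modular
Ferrers diagrams, with several cases. For the second they construct a series by
a similar insertion and then apply the same ${}_3\phi_2$ transformation. Here
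the combinatorics is reduced to deleting one part, and the transformation is
replaced by an equality of two quadratic polynomials.

\subsection{Statement of results}

We list parts in non-decreasing order. In an \emph{overpartition}, the last copy
of each part size may carry an overline. We allow four \emph{types} of parts.
Overlined parts congruent to $r$, $d-r$, and $0 \pmod d$ have types $\ov r$,
$\ov{d-r}$, and $\ov d$, respectively, and non-overlined multiples of $d$ have
type $d$. The gap matrix of \cite{BLM} is
\[
\ov A_{d,r}=\bordermatrix{
 & \ov r & \ov{d-r} & \ov d & d \cr
\ov r & d & 2r & d+r & r \cr
\ov{d-r} & 2d-2r & d & 2d-r & d-r \cr
\ov d & 2d-r & d+r & 2d & d \cr
d & d-r & r & d & 0}.
\]
If $u_i$ denotes the type of the part $\lambda_i$, the gap condition is
\begin{equation}\label{E:gap}
\lambda_{i+1}-\lambda_i\in \ov A_{d,r}(u_{i+1},u_i)+2d\,\N
\qquad\text{for all consecutive parts.}
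\end{equation}
This combines the inequality (ii) and the congruence (iii) of \cite{BLM}. The
empty overpartition is included in every family below.

Let $\ov\sB_{d,r}(q)$ be the generating function for overpartitions satisfying
\eqref{E:gap} whose smallest part is congruent to $\ov r$, $\ov{d-r}$, $\ov d$,
or $2d$ modulo $2d$. In such lists, a bar indicates that the part is overlined.

\begin{theorem}[{\cite[Theorem 1.1]{BLM}}]\label{T:B}
The following identity holds:
\[
\ov\sB_{d,r}(q)=\frac{(-q^r,-q^{d-r};q^d)_\infty}{(q^{2d};q^{2d})_\infty}.
\]
\end{theorem}

Let $\ov\sC^{\,*}_{d,r}(q)$ be the generating function for overpartitions
satisfying \eqref{E:gap} whose smallest part is instead congruent to $\ov{d+r}$,
$\ov{2d-r}$, $\ov{2d}$, or $d$ modulo $2d$. Let $\ov\sC_{d,r}(q)$ count those
among them whose parts all exceed $d$. The 2013 preprint of \cite{BLM} states
the second theorem for $\ov\sC_{d,r}$, while \cite{SS} quotes it for
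$\ov\sC^{\,*}_{d,r}$. We prove both forms.

\begin{theorem}[{\cite[Theorem 1.3]{BLM}}]\label{T:C}
The following identities hold:
\[
\frac{\ov\sC_{d,r}(q)}{1-q^d}=\ov\sC^{\,*}_{d,r}(q)
=\ov\sB_{d,r}(q)\,g_2(-q^r;q^d).
\]
\end{theorem}

The proof rests on the fact that $\ov A_{d,r}$ is an addition table. If $\alpha$
is its last column and $\beta$ is its last row, then
\begin{equation}\label{E:split}
\ov A_{d,r}(u,v)=\alpha(u)+\beta(v),
\qquad\qquad
\begin{array}{c|cccc}
u & \ov r & \ov{d-r} & \ov d & d\\ \hline
\alpha(u) & r & d-r & d & 0\\
\beta(u) & d-r & r & d & 0
\end{array}
\end{equation}
Picture the part $\lambda_i$ as the interval
$[\lambda_i-\alpha(u_i),\,\lambda_i+\beta(u_i)]$. Then \eqref{E:gap} says only
that these intervals are laid from left to right, separated by gaps in
$2d\,\N$. The types and the gaps can therefore be chosen independently. For
example, when $d=3$ and $r=1$, the overpartition $(\ov1,3,\ov{11})$ becomes
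$[0,3]$, $[3,3]$, $[9,12]$.

\begin{remarks}
\emph{1.} The closest earlier work is that of Sang and Shi. Their difference
matrix for $d$-modular diagrams has equal rows, which is another form of
\eqref{E:split}. Proposition \ref{P:chains} below is equivalent to their
Theorem 4.1, and unwinding our recursion gives essentially their bijection.
Allowing zero parts in order to obtain a finite product is a familiar device for
overpartitions \cite{JS,CL}. Treating $\ov d$ as a combination of $\ov r$ and
$\ov{d-r}$ follows Alladi and Gordon's approach to Schur's theorem \cite{AG}.

\smallskip
\noindent\emph{2.} The identity in Proposition \ref{P:g2} is also known. It is
deduced from the ${}_3\phi_2$ transformation in \cite[Section 4]{SS}, and again
by Banerjee and Bringmann \cite[Theorem 1.1(2)]{BB}. Our proof uses the
classical technique of finding a first-order relation and iterating it; compare
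Fine \cite{Fine} and the telescoping proofs of Chen, Hou, and Mu \cite{CHM}.
\end{remarks}

Section \ref{S:proof} contains the whole proof and relies on none of the results
cited above. Section \ref{S:conc} records two extensions.

\section{Generating functions, telescoping, and identities}\label{S:proof}

Put $a:=q^r$, $b:=q^{d-r}$, and $Q:=q^d$, so that $ab=Q$.

A \emph{chain} of length $m\geq0$ is a sequence of integers
$\lambda_1,\dots,\lambda_m$, labelled by arbitrary types $u_1,\dots,u_m$, such
that
\begin{equation}\label{E:chain}
\lambda_1-\alpha(u_1)\in 2d\,\N,
\qquad
\lambda_{i+1}-\alpha(u_{i+1})\in\lambda_i+\beta(u_i)+2d\,\N
\quad(1\leq i<m).
\end{equation}
Let $P_m$ be the sum of $q^{\lambda_1+\dots+\lambda_m}$ over all chains of
length $m$.

\begin{proposition}\label{P:chains}
For $m\geq0$,
\[
P_m=\frac{(-a,-b;Q)_m}{(Q^2;Q^2)_m}.
\]
\end{proposition}

\begin{proof}
Clearly $P_0=1$. For $m\geq1$, the first term of a chain is $\alpha(u)+2dj$,
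where its type $u$ and the integer $j\geq0$ are arbitrary. Delete this term and
subtract $\alpha(u)+\beta(u)+2dj$ from each of the others. By \eqref{E:chain},
what remains is an arbitrary chain of length $m-1$. Hence
\begin{align*}
P_m&=P_{m-1}\sum_{j\geq0}q^{2djm}\sum_u q^{\alpha(u)+(m-1)(\alpha(u)+\beta(u))}\\
&=P_{m-1}\,\frac{aQ^{m-1}+bQ^{m-1}+Q^{2m-1}+1}{1-Q^{2m}}
=P_{m-1}\,\frac{(1+aQ^{m-1})(1+bQ^{m-1})}{1-Q^{2m}}.\qedhere
\end{align*}
\end{proof}

The function $g_2$ enters through the next identity, which is proved at the end
of the section.

\begin{proposition}\label{P:g2}
With $P_\infty:=(-a,-b;Q)_\infty/(Q^2;Q^2)_\infty$,
\[
\sum_{m\geq0}Q^mP_m=P_\infty\,g_2(-a;Q).
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T:B} and \ref{T:C}]
By \eqref{E:split}, the second condition in \eqref{E:chain} is \eqref{E:gap}.
Since $d$ divides $\alpha(u)+\beta(u)$ for every $u$, induction gives
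$\lambda_i\equiv\alpha(u_i)\pmod d$ in any chain, so each term has the residue
that its type requires. Since $\alpha$ and $\beta$ are positive on overlined
types and zero on type $d$, a chain is non-negative and non-decreasing, and only
non-overlined terms can be repeated or equal to $0$. Thus a chain is an
overpartition satisfying \eqref{E:gap}, preceded by some zeros of type $d$.
These zeros may be added or removed freely: as $\beta(d)=0$, the condition on a
term that follows a zero is the same as the condition on a first term.

For a positive $\lambda_1$, the first condition in \eqref{E:chain} is the
smallest-part condition for $\ov\sB_{d,r}$. Removing zeros therefore shows that
$P_m$ generates the overpartitions counted by $\ov\sB_{d,r}$ that have at most
$m$ parts. Letting $m\to\infty$ gives $\ov\sB_{d,r}(q)=P_\infty$, which is
Theorem \ref{T:B}.

The smallest-part condition for $\ov\sC^{\,*}_{d,r}$ is
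$\lambda_1-d-\alpha(u_1)\in2d\,\N$. So adding $d$ to every term is a bijection
from chains of length $m$ to the overpartitions counted by $\ov\sC^{\,*}_{d,r}$
that have exactly $m$ parts. Each zero becomes a part $d$, and the chains
without zeros give the overpartitions counted by $\ov\sC_{d,r}$. As the number
of zeros is arbitrary,
\[
\frac{\ov\sC_{d,r}(q)}{1-Q}=\ov\sC^{\,*}_{d,r}(q)=\sum_{m\geq0}Q^mP_m.
\]
Proposition \ref{P:g2} now gives Theorem \ref{T:C}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:g2}]
For $k,n\geq0$ let
\[
s_{k,n}:=\frac{Q^n(-aQ^k,-bQ^k;Q)_n}{(Q;Q)_n(-Q;Q)_{n+k}},
\qquad
t_{k,n}:=\frac{(-aQ^{k+1},-bQ^{k+1};Q)_n}{(Q;Q)_n(-Q;Q)_{n+k}},
\]
and let $s_{k,-1}=t_{k,-1}:=0$. Put $S_k:=\sum_{n\geq0}s_{k,n}$. By Proposition
\ref{P:chains}, the sum to be evaluated is $S_0$. We claim that
\begin{equation}\label{E:tel}
s_{k,n}-Q^{k+1}(1+Q^{k+1})\,s_{k+1,n-1}=t_{k,n}-t_{k,n-1}.
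\end{equation}
For $n=0$ both sides equal $1/(-Q;Q)_k$. For $n\geq1$, cancel the common factor
\[
\frac{(-aQ^{k+1},-bQ^{k+1};Q)_{n-1}}{(Q;Q)_n(-Q;Q)_{n+k}}
\]
and write $x=Q^k$ and $z=Q^n$. Then \eqref{E:tel} becomes
\[
z(1+ax)(1+bx)-x(1+Qx)\,z(1-z)=(1+axz)(1+bxz)-(1-z)(1+xz).
\]
These two quadratics in $z$ agree at $z=0$ and $z=1$, and both have leading
coefficient $x+Qx^2$ because $ab=Q$. This proves the claim.

Sum \eqref{E:tel} over $n\geq0$. The right side telescopes to
$\lim_{n\to\infty}t_{k,n}=P_\infty/(-a,-b;Q)_{k+1}$, so
\[
S_k=\frac{P_\infty}{(-a,-b;Q)_{k+1}}+Q^{k+1}(1+Q^{k+1})\,S_{k+1}.
\]
Applying this for $k=0,1,\dots,K-1$ gives
\[
S_0=P_\infty\sum_{k=0}^{K-1}\frac{(-Q;Q)_k\,Q^{k(k+1)/2}}{(-a,-b;Q)_{k+1}}
+(-Q;Q)_K\,Q^{K(K+1)/2}\,S_K.
\]
The last term is divisible by $Q^{K(K+1)/2}$, so it tends to $0$ as
$K\to\infty$. Since $b=Q/a$, the sum tends to $g_2(-a;Q)$.
\end{proof}

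\section{Concluding remarks}\label{S:conc}

The only relation between $a$ and $b$ used above is $ab=Q$. We may therefore
give each part of type $\ov r$ the weight $\zeta$ and each part of type
$\ov{d-r}$ the weight $\zeta^{-1}$, and take $a=\zeta q^r$ and
$b=\zeta^{-1}q^{d-r}$. Both theorems then hold for the weighted counts, with
$(-\zeta q^r,-\zeta^{-1}q^{d-r};q^d)_\infty$ as the numerator in Theorem
\ref{T:B} and $g_2(-\zeta q^r;q^d)$ in Theorem \ref{T:C}.

Bringmann, Lovejoy, and Mahlburg also asked whether Theorem \ref{T:B} extends in
the way that Schur's theorem was extended by Andrews (see \cite{And}). The
splitting \eqref{E:split} gives one such extension. Let $\ell\geq2$, and let
$r_1,\dots,r_\ell$ be positive integers whose $2^\ell$ subset sums are distinct
and at most $d$. Take the subsets $I\subseteq\{1,\dots,\ell\}$ as types, with
\[
\alpha(I):=\sum_{i\in I}r_i,\qquad \beta(I):=d\,|I|-\alpha(I).
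\]
A part of type $I$ is congruent to $\alpha(I)$ modulo $d$, and it is overlined
exactly when $I\neq\emptyset$. Again $\alpha$ and $\beta$ are positive on
overlined types and zero on the remaining type, and $d$ divides their sum. The
sum over types in the proof of Proposition \ref{P:chains} is now
$\prod_{i}(1+q^{r_i+(m-1)d})$. So the proof of Theorem \ref{T:B} shows that the
overpartitions satisfying \eqref{E:chain} are generated by
\[
\frac{(-q^{r_1},\dots,-q^{r_\ell};q^d)_\infty}{(q^{2d};q^{2d})_\infty}.
\]

Our proof of Proposition \ref{P:g2} is algebraic, and we do not know a fully
bijective proof of Theorem \ref{T:C}.

\begin{thebibliography}{99}

\bibitem{AG} K. Alladi and B. Gordon,
\emph{Generalizations of Schur's partition theorem},
Manuscripta Math. \textbf{79} (1993), 113--126.

\bibitem{And} G. E. Andrews,
\emph{A general theorem on partitions with difference conditions},
Amer. J. Math. \textbf{91} (1969), 18--24.

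\bibitem{BB} K. Banerjee and K. Bringmann,
\emph{Partition statistics and universal mixed mock modular forms},
arXiv:2611.00728.

\bibitem{BLM} K. Bringmann, J. Lovejoy, and K. Mahlburg,
\emph{A partition identity and the universal mock theta function $g_2$},
arXiv:1311.5483.

\bibitem{BM} K. Bringmann and K. Mahlburg,
\emph{Schur's partition theorem and mixed mock modular forms},
arXiv:1307.1800.

\bibitem{CHM} W. Y. C. Chen, Q.-H. Hou, and Y.-P. Mu,
\emph{Nonterminating basic hypergeometric series and the $q$-Zeilberger algorithm},
arXiv:math/0509281.

\bibitem{CL} S. Corteel and J. Lovejoy,
\emph{Overpartitions},
Trans. Amer. Math. Soc. \textbf{356} (2004), 1623--1635.

\bibitem{Fine} N. J. Fine,
\emph{Basic hypergeometric series and applications},
Math. Surveys Monogr. \textbf{27}, Amer. Math. Soc., 1988.

\bibitem{GR} G. Gasper and M. Rahman,
\emph{Basic hypergeometric series},
Cambridge University Press, 1990.

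\bibitem{GM} B. Gordon and R. J. McIntosh,
\emph{A survey of classical mock theta functions},
in: Partitions, $q$-series, and modular forms, Dev. Math. \textbf{23},
Springer, 2012, 95--144.

\bibitem{JS} J. T. Joichi and D. Stanton,
\emph{Bijective proofs of basic hypergeometric series identities},
Pacific J. Math. \textbf{127} (1987), 103--120.

\bibitem{SS} D. D. M. Sang and D. Y. H. Shi,
\emph{Combinatorial proofs of two overpartition theorems connected by a universal mock theta function},
arXiv:1801.02481.

\bibitem{Sch} I. Schur,
\emph{Zur additiven Zahlentheorie},
Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1926), 488--495.

\end{thebibliography}

\end{document}
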